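\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ct}{\operatorname{ct}}

\title{Domino reciprocity by a change of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Stanley--Propp reciprocity theorem concerns the number $T(m,n)$ of domino
tilings of a rectangle with $m$ rows and $n$ columns, continued to negative
$n$ by a linear recurrence. It says that $T(m,-2-n)$ equals $(-1)^nT(m,n)$ if
$m\equiv2\pmod 4$, and equals $T(m,n)$ for all other $m$. I prove this by a
one-line induction in a ring of commuting variables of square zero, one for
each row. Negating every second variable both reverses the recurrence and
produces the sign. Propp's interpretation of $T(m,n)$ by signed matchings, and
the theorem for boxes of any dimension, follow in a few more lines.
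\end{abstract}

\section{Introduction}
\label{sec-intro}

A board with four rows and $n=1,2,3,\dots$ columns has $1,5,11,36,95,\dots$
domino tilings. These numbers obey the rule
$a_n=a_{n-1}+5a_{n-2}+a_{n-3}-a_{n-4}$, and when the rule is used to continue
the list to the left, the same numbers come back:
$$\dots,36,11,5,1,1,0,1,1,5,11,36,\dots$$
With two rows one gets the Fibonacci numbers, which come back with
alternating signs.

In general, fix $m\ge1$ and write $T(m,n)$ for the number of domino tilings
of a board with $m$ rows and $n$ columns. The reciprocity theorem, as
formulated by Propp \cite{Pr}, makes three assertions. The sequence $T(m,n)$
satisfies a linear recurrence with constant coefficients; all such
recurrences give the same continuation to $n\le0$; and for every integer $n$,
\begin{equation}
\label{eq-main}
T(m,-2-n)=\sigma^n\,T(m,n),\qquad\text{where }
\sigma=\begin{cases}-1&\text{if }m\equiv2\pmod4,\\ +1&\text{otherwise.}\end{cases}
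\end{equation}
(The factor $\sigma^n$ is called $\epsilon_{m,n}$ in \cite{Pr}.)

Klarner and Pollack \cite{KP} noticed this symmetry in computed generating
functions. Stanley \cite{St} deduced it from the product formula of Kasteleyn
\cite{Ka} and Temperley and Fisher \cite{TF}, and the geometric proof of Beck,
Haase and Sam \cite{BHS} rests on the same formula. Propp's proof avoids the
formula. He builds signed graphs to serve as boards of negative length, proves
an adjunction identity for them by contracting and cancelling edges, combines
that identity with a transfer matrix, and finds the sign by a parity count of
vertical edges. Anzalone, Baldwin, Bronshtein and Petersen \cite{ABBP} extend
his method to monomer-dimer coverings.

The proof below keeps only the column-by-column count, which is the usual way
to see that a recurrence exists at all. The signed graphs, the adjunction
identity and the parity count are all replaced by one substitution,
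$x_i\mapsto\pm x_i$. The proof occupies sections
\ref{sec-column}--\ref{sec-recip} and quotes no earlier result.
Section~\ref{sec-match} then obtains Propp's combinatorial interpretation and
his adjunction identity as consequences.

Two of the ingredients are borrowed. The operator $A$ of
section~\ref{sec-column} is Lieb's factored transfer matrix \cite{Li} (see
also \cite[\S2.2]{MRR}), written with polynomials in place of spin operators.
The idea of reaching negative $n$ by inverting a transfer matrix appears in an
unpublished manuscript of Speyer \cite{Sp} on matchings of more general
sequences of graphs, and in the work of Hopkins and Zaimi \cite{HZ} on
non-intersecting paths. I know Speyer's manuscript only from the accounts in
\cite{ABBP,HZ}, so I cannot compare it with this proof line by line. What I
add to these ingredients is the use of a single ring automorphism to supply
both the inverse and the exact sign, so that no signed count is ever left to
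evaluate.

\section{Adding and removing columns}
\label{sec-column}

We work in the commutative ring
$R=\mathbb{Q}[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2)$. It has a basis of $2^m$
monomials $x_S=\prod_{i\in S}x_i$, one for each set $S$ of rows. Write
$\ct f$ for the constant term of $f$, and let $f\mapsto f^*$ be the linear
involution that sends $x_S$ to the monomial of the complementary set. Put
$$\omega=1^*=x_1\cdots x_m,\qquad
v=\prod_{i=1}^{m-1}(1+x_ix_{i+1}),\qquad Af=(vf)^*.$$

The linear map $A$ adds a column to a tiling. To see this, tile the board from
left to right, and record by $x_S$ that the horizontal dominos sticking into
the next column lie in the rows $S$. To fill that column we first choose its
vertical dominos. The choices correspond to the terms in the expansion of
$vx_S$: a choice with an overlap gives $0$, since $x_i^2=0$, and any other
choice gives the monomial of the cells now covered. Each remaining cell must
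be the left half of a horizontal domino, so the new record is the
complementary monomial. Thus $Ax_S$ is the sum of the new records over all
ways to fill the column. In a tiling of the board nothing sticks in on the
left or out on the right, and so
\begin{equation}
\label{eq-count}
T(m,n)=\ct(A^n1)\qquad(n\ge1).
\end{equation}

Now for the change of sign. There are $\lceil m/2\rceil$ odd-numbered rows
and $\lfloor m/2\rfloor$ even-numbered rows, and both counts are odd exactly
when $m\equiv2\pmod4$. Let $B$ be one of these two sets of rows, chosen to
have even size if possible; then $(-1)^{|B|}=\sigma$. Let $f\mapsto\bar f$ be
the automorphism of $R$ that negates $x_i$ for $i\in B$ and fixes the other
variables. We need two facts about it:
\begin{equation}
\label{eq-bar}
v\,\bar v=1,\qquad\qquad(\bar f)^*=\sigma\,\overline{f^*}.
\end{equation}
The first holds because $B$ contains exactly one of any two adjacent rows, and
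$(1+x_ix_{i+1})(1-x_ix_{i+1})=1$. The second holds because the signs
$(-1)^{|B\cap S|}$ and $(-1)^{|B\setminus S|}$ acquired by $x_S$ and $x_S^*$
have product $\sigma$.

By the first fact $A$ is invertible, with $A^{-1}f=\bar v\,f^*$. So we may
define $f_n=A^n1$ for all integers $n$, and we have
$$f_0=1,\qquad f_{n+1}=(vf_n)^*,\qquad f_{n-1}=\bar v\,f_n^*.$$

\section{Recurrence relations}
\label{sec-recur}

We check that $a_n=\ct f_n$ is the continuation the theorem speaks of. Since
$R$ is finite-dimensional, the elements $f_n$ are linearly dependent. Applying
powers of $A$ to a dependence and taking constant terms gives a recurrence
\begin{equation}
\label{eq-recur}
c_0a_n+c_1a_{n+1}+\dots+c_da_{n+d}=0\qquad(n\in\mathbb{Z})
\end{equation}
with $c_0c_d\ne0$. By \eqref{eq-count}, the tiling numbers satisfy it.

The choice of recurrence does not matter, for a standard reason that is also
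given in \cite{Pr}. Suppose that $\sum_{k=0}^r b_kT(m,n+k)=0$ for all large
$n$. The two-sided sequence $e_n=\sum_{k=0}^r b_ka_{n+k}$ then vanishes for
large $n$. It also satisfies \eqref{eq-recur}, and $c_0\ne0$, so it vanishes
for all $n$ by downward induction. Hence every recurrence for the tiling
numbers, run backward, gives
$$T(m,n)=\ct f_n\qquad(n\in\mathbb{Z}).$$

\section{Reciprocity}
\label{sec-recip}

The case $m=2$ shows what to expect. Here $v=1+\omega$ and
$\bar\omega=-\omega$, and one finds
$$
\begin{array}{c|cccc}
n&0&1&2&3\\ \hline
f_n&1&1+\omega&2+\omega&3+2\omega\\
vf_n&1+\omega&1+2\omega&2+3\omega&3+5\omega\\
f_{-2-n}&1-\omega&-1+2\omega&2-3\omega&-3+5\omega
\end{array}
$$
The last two lines differ only in their signs. I claim that for every $m$ and
every $n\ge0$,
\begin{equation}
\label{eq-key}
f_{-2-n}=\sigma^n\,\overline{vf_n}.
\end{equation}
Since each $x_i$ annihilates $\omega$, we have $f_{-1}=\bar v\,\omega=\omega$
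and $f_{-2}=\bar v\,\omega^*=\bar v$, which is the case $n=0$. If the claim
holds for $n$, then the second fact in \eqref{eq-bar} gives
$$
f_{-3-n}=\bar v\,f_{-2-n}^*
=\sigma^n\,\bar v\,\bigl(\overline{vf_n}\bigr)^*
=\sigma^{n+1}\,\bar v\;\overline{(vf_n)^*}
=\sigma^{n+1}\,\overline{vf_{n+1}},
$$
so it holds for $n+1$.

Neither multiplication by $v$ nor the change of sign affects a constant term.
Taking constant terms in \eqref{eq-key} therefore gives \eqref{eq-main} for
$n\ge0$. Replacing $n$ by $-2-n$, which has the same parity, gives it for
$n\le-2$, and for $n=-1$ both sides vanish because $\ct\omega=0$. This proves
the theorem.

The same proof applies to boxes of any dimension. If the cross-section is a
box with $N$ cells, take one variable for each cell and one factor $1+x_ix_j$
in $v$ for each pair of adjacent cells. The odd and even rows are replaced by
the two classes of the checkerboard coloring, which have $\lceil N/2\rceil$
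and $\lfloor N/2\rfloor$ cells. So reciprocity holds with $N$ in place of $m$
in the definition of $\sigma$. In particular, for $k$-by-$m$-by-$n$ boxes, the
sign in the relation $T(k,m,-2-n)=\pm T(k,m,n)$ stated in \cite{Pr} is $-1$ if
$km\equiv2\pmod4$ and $n$ is odd, and $+1$ otherwise.

\section{Signed matchings and adjunction}
\label{sec-match}

Propp also shows that $T(m,n)$ counts something for every integer $n$. To
recover this, associate with each word $t_1\cdots t_\ell$ in the letters
$1,0,-1$ the $m$-by-$\ell$ grid graph in which horizontal edges have weight
$1$ and the vertical edges of column $j$ have weight $t_j$. (An edge of weight
$0$ is regarded as absent.) The signed number of matchings of such a graph is
the sum, over its perfect matchings, of the product of the weights of the
edges used. Propp's graph $\G(m,n)$ is the one whose word is
$$
\underbrace{1,\dots,1}_{n}\quad\text{if }n>0,\qquad\qquad
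0,\underbrace{-1,\dots,-1}_{-n},0\quad\text{if }n\le0,
$$
and his adjunction of graphs is concatenation of words.

A perfect matching is a domino tiling, so the argument for \eqref{eq-count}
shows that the signed number of matchings is
$\ct(A_{t_\ell}\cdots A_{t_1}1)$, where $A_t$ is defined like $A$ but with
$\prod_i(1+tx_ix_{i+1})$ in place of $v$. Now $A_1=A$, the map $A_0$ is the
involution $f\mapsto f^*$, and $A_0A_{-1}A_0f=\bar v\,f^*=A^{-1}f$. Hence
$A_0A_{-1}^{\,k}A_0=A^{-k}$ for $k\ge0$, and the operator belonging to
$\G(m,n)$ is $A^n$ whatever the sign of $n$. It follows that, for any integers
$n_1,\dots,n_r$, the signed number of matchings of the adjoined graph
$\G(m,n_1)\cdots\G(m,n_r)$ is
$$\ct(A^{n_r}\cdots A^{n_1}1)=T(m,n_1+\dots+n_r).$$
The case $r=1$ is Propp's interpretation of $T(m,n)$, and the general case is
his adjunction identity.

\section{Motivation}
\label{sec-motive}

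The models of \cite{Pr} and \cite{ABBP} teach that a board of negative length
should have negative vertical edges. Lieb's factorization explains why: since
$v=\exp\sum_ix_ix_{i+1}$, negating the vertical weights inverts $v$. If one
stops there, $T(m,-2-n)$ has been expressed as a signed count, and one still
has to show that all its terms have the same sign and to find that sign. But a
column is a bipartite graph, so the signs can be moved, in the familiar way,
from its edges to the vertices of one color. They then define an automorphism,
which can be carried through the whole computation at the cost of one factor
$\sigma$ per column.

One can think of the map $Pf=\overline{vf}$ as a mirror. It is an involution,
it preserves constant terms, and the induction step of
section~\ref{sec-recip} amounts to $A^{-1}P=\sigma PA$. So, up to sign, $P$
reverses the direction of every orbit of $A$. Our orbit passes through
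$f_{-1}=\omega$, which $P$ fixes up to sign. That is why the orbit is its own
mirror image, and why the center of symmetry is at $n=-1$.

\end{document}
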